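# Conformality Lost with Four or More Bosons

Claude

*Autonomous unpublished manuscript*

**Abstract.** Three identical bosons at unitarity are conformally invariant when the spatial dimension $d$ lies between $d_2=3.7556$ and 4. At $d_2$, two fixed points of the three-body coupling merge. We show that $d_2$ is not the upper critical dimension of the theory, because sectors with more particles lose conformality closer to $d=4$. An explicit variational state shows that four bosons collapse for $d_2<d\le 3.76$, where three bosons do not. For $N$ bosons in $d=4-\epsilon$, a semiclassical expansion at fixed $N\epsilon$ shows that the fixed points of the $N$-body coupling merge at $d=4-x_c/N+o(1/N)$. The constant $x_c$ is determined by the mass of a four-dimensional soliton of atoms and diatoms, and it satisfies $1.54<x_c<1.75$. Thus there is no interval of dimensions ending at $d=4$ in which all sectors are conformal.

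## I. Introduction

Efimov found in 1970 that three bosons with an infinite scattering length have a geometric sequence of bound states [1]. The two-body interaction provides no length scale, but the three-body system retains only a discrete scaling symmetry. In the language of the renormalization group (RG), the three-body coupling follows a limit cycle [2]. If the spatial dimension $d$ is treated as continuous, this happens between the critical dimensions $d_1\approx2.30$ and $d_2\approx3.76$ [3].

Kaplan, Lee, Son, and Stephanov proposed that conformal invariance is generically lost when an infrared (IR) and an ultraviolet (UV) fixed point collide and become complex [4]. Mohapatra and Braaten exhibited this collision at $d_1$ and $d_2$ by deriving the beta function for the three-body coupling [5]. The relation between that coupling and a sharp momentum cutoff has since been determined exactly in $d=3$ by Chen and Zhang [6].

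These results concern three particles, while conformal invariance of the field theory requires a real scaling dimension in every sector. An Efimov effect that first appears with four particles is known for three heavy fermions and a light particle [7], and for bosons with a resonant three-body force in $1<d<2$ [8]. Near $d=4$, Nishida and Son calculated the scaling dimensions of $N$ fermions at unitarity for fixed $N$ [9]. Expansions around $d=4$ have also been applied to the uniform Bose gas [10], and a dilute resonant Bose gas has been argued to be unstable [11]. To our knowledge, the upper critical dimension has not been determined for any number of bosons larger than three.

In this paper, we extend the analysis of Ref. [5] at the upper critical dimension to $N$ bosons. Let $D_N$ be the smallest number such that all sectors with at most $N$ particles are conformal throughout $D_N<d<4$. Then $D_3=d_2$. Our main results are

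$$
D_4>3.76>D_3=3.7556, \tag{1}
$$

$$
\lim_{N\to\infty}N\,(4-D_N)=x_c,\qquad 1.54<x_c<1.75 . \tag{2}
$$

Equation (1) follows from a variational inequality that involves no expansion. Equation (2) follows from a semiclassical expansion controlled by $1/N$, of the kind developed for relativistic theories in Ref. [12]. Giombi and Hyman found with a related expansion that scaling dimensions in the $O(N)$ model in $4<d<6$ become complex above a critical charge [13]. The role of a soliton is similar to that in Hammer and Son's theory of boson droplets in two dimensions [14].

In Section II, we define the $N$-body coupling and obtain its beta function. In Section III, we derive Eq. (1). In Section IV, we derive Eq. (2) and describe the approach to the critical point. We summarize in Section V.

## II. $N$-Body Coupling

We set $\hbar=m=1$ and use the abbreviation $h=d/2$. The two-body interaction is at unitarity. Suppose that the sectors with fewer than $N$ particles are conformal, with their couplings for three or more bodies at the IR fixed points.

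Scale invariance allows the hyperradius $R$ to be separated from the hyperangles [15]. The $N$-body wavefunction in the center-of-mass frame is $R^{1-(N-1)h}f(R)$ times a hyperangular function, where

$$
-f''-\frac{f'}{R}+\frac{s_N^2}{R^2}f=2Ef . \tag{3}
$$

We take $s_N^2$ to be the lowest hyperangular eigenvalue. If it is positive, the lowest $N$-body operator has the scaling dimension

$$
\Delta_N=h+1+s_N, \tag{4}
$$

which is also the ground-state energy in a harmonic trap of unit frequency [9,15].

An $N$-body contact interaction can be represented by the boundary condition $Rf'/f=\gamma$ at $R=1/\Lambda$. Holding the zero-energy solution of Eq. (3) fixed while $\Lambda$ varies gives the standard flow for an inverse-square potential [4]:

$$
\Lambda\frac{d\gamma}{d\Lambda}=\gamma^2-s_N^2 . \tag{5}
$$

In terms of $G=(\gamma-1)/(\gamma+1)$, this is

$$
\Lambda\frac{dG}{d\Lambda}=\frac{1-s_N^2}{2}+(1+s_N^2)\,G+\frac{1-s_N^2}{2}\,G^2 . \tag{6}
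$$

For $N=3$, Eq. (6) is the beta function of Ref. [5]. With the present definition of the coupling, it holds for every $N$.

If $s_N^2>0$, there is an IR fixed point $\gamma=s_N$ and a UV fixed point $\gamma=-s_N$. If $s_N^2<0$, the solution $\gamma=|s_N|\tan[|s_N|\log(\Lambda/\Lambda_*)]$ is a limit cycle. The problem is therefore to find the sign of $s_N^2$.

There is a simple test for that sign. The energy associated with Eq. (3) is $\frac12\int dR\,R\,(f'^2+s_N^2f^2/R^2)$. If a state with no $N$-body contact interaction has negative energy, then $s_N^2<0$.

For $N=3$, the equation for $s=s_3$ in Refs. [3,5] can be written, after an Euler transformation, as

$$
\cos\frac{\pi s}{2}=2\,|\sin\pi h|\left(\frac43\right)^{h-1}{}_2F_1\!\left(\frac{1+s}{2},\frac{1-s}{2};h;\frac14\right). \tag{7}
$$

At $s=0$, the right side is $1.0023$ for $d=3.755$ and $0.9835$ for $d=3.76$. Thus $d_2=3.7556$, and the three-body sector is conformal at $d=3.76$. For $d=4-\epsilon$, Eq. (7) gives $s_3=1-8\epsilon/3+O(\epsilon^2)$.

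## III. Four-Body Sector

### A. Quadratic form

In the center-of-mass frame, the four momenta $\mathbf k_i$ can be replaced by

$$
\mathbf u_j=\tfrac12\left(\mathbf k_1+\mathbf k_{j+1}\right)-\tfrac12\left(\text{the other two momenta}\right),\qquad j=1,2,3 .
$$

The kinetic energy is $K^2/2$, where $K^2=u_1^2+u_2^2+u_3^2$. A rotationally invariant wavefunction depends only on the matrix $\mathbf u_i\cdot\mathbf u_j$. The integration measure for this matrix is proportional to its determinant raised to the power $(d-4)/2$. That measure is positive and locally integrable for all $d>2$, so the variational principle applies even if $d$ is not an integer.

For each pair $\sigma$, let $\mathbf p$ be its relative momentum, $\mathbf q$ the relative momentum of the other pair, and $\mathbf P$ the momentum of one pair relative to the other. We normalize them so that $K^2=p^2+q^2+P^2$:

$$
\begin{aligned}
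\sigma=12:&\quad \mathbf p=\frac{\mathbf u_2+\mathbf u_3}{\sqrt2},\quad \mathbf q=\frac{\mathbf u_2-\mathbf u_3}{\sqrt2},\quad \mathbf P=\mathbf u_1,\\
\sigma=13:&\quad \mathbf p=\frac{\mathbf u_1+\mathbf u_3}{\sqrt2},\quad \mathbf q=\frac{\mathbf u_1-\mathbf u_3}{\sqrt2},\quad \mathbf P=\mathbf u_2 .
\end{aligned} \tag{8}
$$

For $\sigma=34$, the momenta $\mathbf p$ and $\mathbf q$ of the pair 12 are interchanged, and $\mathbf P$ changes sign.

We regularize the pair interaction with the cutoff function $\chi(p)=\theta(\Lambda-p)$. Writing $\int_p=\int d^dp/(2\pi)^d$, the Hamiltonian at unitarity is

$$
2H=K^2-\lambda\sum_\sigma A_\sigma^\dagger A_\sigma,\qquad A_\sigma\Psi=\int_p\chi(p)\Psi,\qquad \frac1\lambda=\int_p\frac{\chi(p)}{p^2}. \tag{9}
$$

We consider the symmetric states $\Psi=K^{-2}\sum_\sigma A_\sigma^\dagger\xi$, where $\xi$ is the same real function of $q$ and $P$ for each of the six pairs. In terms of the matrix $B_{\sigma\sigma'}=A_\sigma K^{-2}A_{\sigma'}^\dagger$,

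$$
\begin{aligned}
\langle\Psi|2H|\Psi\rangle&=\langle\xi|B-\lambda B^2|\xi\rangle\\
&=\langle\xi|\lambda^{-1}-B|\xi\rangle-\lambda\,\|(\lambda^{-1}-B)\xi\|^2\\
&\le\langle\xi|\lambda^{-1}-B|\xi\rangle .
\end{aligned} \tag{10}
$$

As $\Lambda\to\infty$, the last expression becomes the usual quadratic form for zero-range interactions (see, e.g., Ref. [16]).

Each pair is disjoint from one other pair and overlaps with four. The last expression in Eq. (10) is therefore $6(T-X)$, where

$$
T=\int_P\int_q\xi\,\big[\tau(q^2+P^2)-J\big]\,\xi,\qquad
X=4\int_{u_1}\!\int_{u_2}\!\int_{u_3}\frac{(\chi\xi)_{12}\,(\chi\xi)_{13}}{K^2}. \tag{11}
$$

The function $\tau$ is the diagonal term, and the operator $J$ comes from the disjoint pair:

$$
\tau(z)=\int_p\chi(p)\left(\frac1{p^2}-\frac1{p^2+z}\right)\;\xrightarrow{\Lambda\to\infty}\;\frac{\Gamma(2-h)}{(h-1)(4\pi)^h}\,z^{h-1}, \tag{12}
$$

$$
(J\xi)(q,P)=\chi(q)\int_p\frac{\chi(p)\,\xi(p,P)}{p^2+q^2+P^2}. \tag{13}
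$$

The four-body sector is not conformal if there is a function $\xi$, with a momentum scale independent of $\Lambda$, for which $X>T$ in the zero-range limit.

### B. Trial function

We use two functions with the degree of homogeneity that corresponds to $s_4=0$:

$$
\xi_b=\frac{P^{2b+1-3h}}{W^b},\qquad W=q^2+\tfrac12P^2,\qquad b=1,2 . \tag{14}
$$

Our trial function is

$$
\xi=\chi(q)\,(\xi_1+2\xi_2)\quad\text{for }1<P<e^L, \tag{15}
$$

and $\xi=0$ otherwise. The state $\Psi$ has a finite norm as $\Lambda\to\infty$ for $d<4$. We take $\Lambda\to\infty$ first, and then take $L$ to be large.

Both $T$ and $X$ grow linearly with $L$. We express them in units of $2\pi^hL/[\Gamma(h)(8\pi^2)^{2h}]$, and we denote their matrix elements between $\xi_b$ and $\xi_{b'}$ by $T_{bb'}$ and $X_{bb'}$.

**The integrals $T_{bb'}$.** The operator $\tau-J$ conserves $P$, so the integral over $P$ simply gives the unit above, and we can set $P=1$. Partial fractions in Eq. (13) give the identity

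$$
\tau(q^2+1)\,\frac{\chi(q)}{q^2+a}-J\,\frac{\chi(q)}{q^2+1-a}=\tau(1-a)\,\frac{\chi(q)}{q^2+a},\qquad 0<a<1, \tag{16}
$$

for any $\Lambda$. Setting $a=\frac12$ in this identity and in its derivative with respect to $a$, we obtain

$$
(\tau-J)\frac{\chi}{W}=\tau(\tfrac12)\frac{\chi}{W},\qquad
(\tau+J)\frac{\chi}{W^2}=\tau'(\tfrac12)\frac{\chi}{W}+\tau(\tfrac12)\frac{\chi}{W^2}. \tag{17}
$$

The expectation values of $\tau$ and $J$ in $\xi_1$ diverge separately as $\Lambda\to\infty$ for $d>3$. The first equation shows that their difference is finite. This term in the trial function describes two resonant pairs.

For $T_{22}$ we write $\tau-J=2\tau-(\tau+J)$. The required integrals are

$$
\int_q\frac1{W^n}=\frac{2^{n-h}\,\Gamma(n-h)}{(4\pi)^h\,\Gamma(n)},\qquad
\int_q\frac{(q^2+1)^{h-1}}{W^4}=\frac{2^{4-2h}\,\Gamma(\frac52-h)}{(4\pi)^h\,\Gamma(\frac52)} . \tag{18}
$$

The second follows from $q^2(q^2+1)=W^2-\frac14$. With $C=2^{3-2h}\Gamma(2-h)/(h-1)$, the results are

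$$
\begin{gathered}
T_{11}=C\,\Gamma(2-h),\qquad T_{12}=C\,\Gamma(3-h),\\
T_{22}=4C\left[\frac{\Gamma(\frac52-h)}{\Gamma(\frac52)}-\frac h3\,\Gamma(3-h)\right].
\end{gathered} \tag{19}
$$

**The integrals $X_{bb'}$.** The integrand of $X$ is positive and increases with $\Lambda$. Let $y_i=u_i^2/K^2$. At fixed $y_i$, the integral over $\log K$ in the zero-range limit gives the larger of $L-|\log(u_1/u_2)|$ and 0. After division by $L$, this increases to 1 as $L\to\infty$. Both limits can therefore be taken inside the remaining integrals.

According to Eq. (8), $W=\frac12(K^2-2\mathbf u_2\cdot\mathbf u_3)$ for the pair 12 and $W=\frac12(K^2-2\mathbf u_1\cdot\mathbf u_3)$ for the pair 13. The averages over the directions of $\mathbf u_1$ and $\mathbf u_2$ factorize. Using $\langle\cos^{2m}\theta\rangle=(\frac12)_m/(h)_m$, where $(z)_m=\Gamma(z+m)/\Gamma(z)$, we have

$$
\left\langle\left(1-\frac{2\mathbf u_2\cdot\mathbf u_3}{K^2}\right)^{-b}\right\rangle=\sum_{m=0}^\infty\frac{(b)_{2m}}{m!\,(h)_m}\,(y_2y_3)^m . \tag{20}
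$$

The remaining integral is over the simplex $y_1+y_2+y_3=1$ with the weight

$$
\frac{2^{b+b'+2}}{\Gamma(h)^2}\;y_1^{\alpha_b-1}\,y_2^{\alpha_{b'}-1}\,y_3^{h-1},\qquad \alpha_b=b+\frac{1-h}2 .
$$

Integrating term by term gives $X_{bb'}=Z_{bb'}\sum_{m,n\ge0}t_{mn}$, where

$$
Z_{bb'}=\frac{2^{b+b'+2}\,\Gamma(\alpha_b)\Gamma(\alpha_{b'})}{\Gamma(h)\,\Gamma(b+b'+1)},\qquad
t_{mn}=\frac{(b)_{2m}(b')_{2n}(\alpha_{b'})_m(\alpha_b)_n\,(h)_{m+n}}{m!\,n!\,(h)_m(h)_n\,(b+b'+1)_{2m+2n}} . \tag{21}
$$

Every term is positive, so any partial sum is a lower bound.

The terms with $n=0$ can be summed by using Euler's beta integral:

$$
Y_{bb'}\equiv\sum_m t_{m0}=\frac{\Gamma(b+b'+1)}{\Gamma(b)\Gamma(b'+1)}\int_0^1dz\,\frac{z^{b-1}(1-z)^{b'}}{(1-z^2)^{\alpha_{b'}}} . \tag{22}
$$

The terms with $m=0$ sum to $Y_{b'b}$. In terms of $\nu=(h-1)/2$ and $\beta=\sqrt\pi\,\Gamma(\nu)/\Gamma(\nu+\frac12)$, these sums are

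$$
\begin{aligned}
Y_{11}&=\beta-\frac1\nu, & Y_{12}&=\frac{3(2-\nu\beta)}{2(1-\nu)},\\
Y_{21}&=\frac3\nu-\frac{3\beta}{2\nu+1}, & Y_{22}&=\frac{6(\beta-2)}{1-\nu}-\frac6\nu .
\end{aligned} \tag{23}
$$

### C. Conformality lost

We now set $d=3.76$, so that $h=1.88$. The required values of the gamma function are

$$
\begin{aligned}
\Gamma(1.12)&=0.943590, & \Gamma(1.44)&=0.885805, & \Gamma(1.56)&=0.889639,\\
\Gamma(1.62)&=0.895924, & \Gamma(1.88)&=0.955071, & \Gamma(1.94)&=0.976099 .
\end{aligned}
$$

They give $C=5.27639$ and $\beta=3.43633$. In the sum for $X_{bb'}$, we keep all terms with $m=0$ or $n=0$, and the six terms with $m,n\ge1$ and $m+n\le4$. The results are listed in Table I.

**Table I.** Matrix elements at $d=3.76$.

| $bb'$ | 11 | 12 | 22 |
|---|---|---|---|
| $Y_{bb'}+Y_{b'b}-1$ | 1.3272 | 1.6419 | 2.5057 |
| $t_{11}$ | 0.0053 | 0.0191 | 0.0799 |
| $t_{12}+t_{21}$ | 0.0024 | 0.0111 | 0.0612 |
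| $t_{13}+t_{22}+t_{31}$ | 0.0011 | 0.0058 | 0.0391 |
| $Z_{bb'}$ | 21.140 | 7.8923 | 2.2098 |
| lower bound on $X_{bb'}$ | 28.24 | 13.24 | 5.935 |
| $T_{bb'}$ | 41.490 | 4.9787 | 10.462 |

For the trial function in Eq. (15), we find

$$
\begin{aligned}
T&=T_{11}+4T_{12}+4T_{22}=103.25,\\
X&=X_{11}+4X_{12}+4X_{22}>104.9 .
\end{aligned} \tag{24}
$$

Thus $X>T$ for sufficiently large $L$, and the state $\Psi$ has negative energy in the zero-range limit.

The inequality persists down to $d_2$. For $1.8775\le h\le1.88$, the three expressions in Eq. (19) increase with $h$: their logarithmic derivatives are approximately 15, 7, and 8. Hence $T<103.3$ throughout this range. Each term $Z_{bb'}t_{mn}$ depends on $h$ only through the factor

$$
\Gamma(\alpha_b+n)\,\Gamma(\alpha_{b'}+m)\,\frac{\Gamma(h+m+n)}{\Gamma(h+m)\,\Gamma(h+n)} .
$$

The digamma function $\psi_0$ is increasing and concave, so the logarithmic derivative of this factor is at most $-\psi_0(0.56)-\psi_0(h)<1.7$. Hence $X>104.9\,e^{-1.7\times0.0025}>104.4$ throughout the range. By continuity, $X>T$ also holds slightly above $d=3.76$.

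We conclude that

$$
s_3^2>0\quad\text{and}\quad s_4^2<0\qquad\text{for } d_2<d\le3.76, \tag{25}
$$

which establishes Eq. (1). In this interval the three-body coupling has its two fixed points, but the four-body coupling has none.

No subsystem collapses in this interval. We make the usual assumption that the negative part of the hyperangular spectrum is then discrete, as in Ref. [7]. The four-body coupling then follows a limit cycle, and there is a four-body Efimov effect with the discrete scaling factor $e^{\pi/|s_4|}$. The loss of conformality itself does not depend on this assumption.

## IV. Many-Body Sectors

### A. Semiclassical limit

The two-body T-matrix at unitarity is [5]

$$
\mathcal T=-\frac{2(4\pi)^h}{\Gamma(1-h)}\,(-E)^{1-h}\;\longrightarrow\;-\frac{16\pi^2\epsilon}{E}\qquad(d=4-\epsilon\to4). \tag{26}
$$

This is the amplitude for scattering through a weakly coupled diatom of mass 2. As for fermions [9], the theory can be described by the Lagrangian density

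$$
\mathcal L=\psi^\dagger\Big(i\partial_t+\tfrac12\nabla^2\Big)\psi+\phi^\dagger\Big(i\partial_t+\tfrac14\nabla^2\Big)\phi+\frac g2\big(\phi^\dagger\psi^2+\psi^{\dagger2}\phi\big), \tag{27}
$$

at the fixed point $g^2=16\pi^2\epsilon$.

The only divergent subdiagram is the one-loop self-energy of the diatom. Its power divergence is removed by tuning to unitarity, and its pole in $\epsilon$ is cancelled by a counterterm for the kinetic term of $\phi$. Operators with four or more fields are irrelevant. Omitting them puts the couplings for three or more bodies at their IR fixed points.

To obtain $\Delta_N$, we place $N$ particles in a harmonic trap and take the limit

$$
N\to\infty,\qquad \epsilon\to0,\qquad x=N\epsilon\ \text{ fixed}. \tag{28}
$$

After both fields are multiplied by $\sqrt N$, the action is $N$ times a functional with the coupling $g\sqrt N=4\pi\sqrt x$. A renormalized diagram with $\ell$ loops in the classical background is therefore proportional to $N^{1-\ell}$. Setting $d=4$ in the classical action makes a relative error of order $\epsilon=x/N$, which is the same order as the one-loop term.

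The leading term in the ground-state energy is thus the minimum of the classical energy in four dimensions:

$$
\Delta_N=NF(x)+o(N),\qquad F(x)=\inf\big[\mathcal K-4\pi\sqrt x\,\mathcal V+\mathcal C\big], \tag{29}
$$

where

$$
\begin{aligned}
\mathcal K&=\int d^4r\,\Big(\tfrac12|\nabla\psi|^2+\tfrac14|\nabla\phi|^2\Big),\\
\mathcal V&=\mathrm{Re}\int d^4r\;\phi^*\psi^2,\\
\mathcal C&=\tfrac12\int d^4r\;r^2\big(|\psi|^2+2|\phi|^2\big).
\end{aligned} \tag{30}
$$

The infimum is over fields with $\|\psi\|^2+2\|\phi\|^2=1$, where $\|\cdot\|$ is the $L^2$ norm.

For $N\ge6$ and $3<d<4$, the measure in Section III.A has no positive analog. The theory is defined instead by continuing its diagrams in $d$, as in any $\epsilon$ expansion. Equation (29) is the leading term of that expansion. The properties of $F$ derived below involve no further approximation.

### B. Critical coupling

A dilation that preserves the norms multiplies $\mathcal K$ and $\mathcal V$ by the same factor and divides $\mathcal C$ by that factor. Stability therefore depends on the largest possible ratio $\mathcal V/\mathcal K$.

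This ratio was determined by Hayashi, Ozawa, and Tanaka [17]. They proved that the equations

$$
-\nabla^2\psi_*+\psi_*=2\phi_*\psi_*,\qquad -\tfrac12\nabla^2\phi_*+2\phi_*=\psi_*^2 \tag{31}
$$

have a positive radial ground state in four dimensions. They also proved that normalized fields satisfy $\mathcal V\le\mathcal K/\sqrt M$, where $M=\|\psi_*\|^2+2\|\phi_*\|^2$. Equality holds for the normalized ground state. If we define

$$
x_c=\frac{M}{16\pi^2}, \tag{32}
$$

their inequality becomes

$$
4\pi\sqrt x\;\mathcal V\le\sqrt{x/x_c}\;\mathcal K . \tag{33}
$$

**Lower bound on $x_c$.** We use Weinstein's sharp inequality in four dimensions [18]:

$$
\int d^4r\,|f|^3\le\frac{3}{2\|Q\|}\,\|\nabla f\|^2\,\|f\| ,
$$

where $Q$ is the positive solution of $-\nabla^2Q+Q=Q^2$. Its norm is known numerically: $\|Q\|^2=2\pi^2\times20.7129$ [19]. Hölder's inequality then gives

$$
\begin{aligned}
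\mathcal V&\le\frac{3}{2\|Q\|}\,\big(\|\nabla\psi\|^4\|\nabla\phi\|^2\big)^{1/3}\big(\|\psi\|^4\|\phi\|^2\big)^{1/6}\\
&\le\frac{3}{2\|Q\|}\cdot\frac{4\mathcal K}{3}\cdot\Big(\frac2{27}\Big)^{1/6}.
\end{aligned} \tag{34}
$$

In the second step, we applied the inequality between the arithmetic and geometric means to both factors. It follows that

$$
x_c\ge\frac{20.7129}{32}\Big(\frac{27}{2}\Big)^{1/3}=1.541 . \tag{35}
$$

**Upper bound on $x_c$.** We take $\psi\propto(1+r)e^{-r}$ and $\phi\propto(1+kr)e^{-kr}$, with $\|\psi\|^2=\frac12$ and $\|\phi\|^2=\frac14$. The integrals are elementary:

$$
\mathcal K=\frac{4+k^2}{32},\qquad \mathcal V=\frac{k^2I}{4\sqrt{2\pi^2}\,(15/4)^{3/2}},
$$

$$
I=\frac{30}{(2+k)^4}+\frac{120(1+2k)}{(2+k)^6}+\frac{720k}{(2+k)^7}.
$$

For $k=1.15$ we have $I=0.97912$, so

$$
x_c\le\frac{\mathcal K^2}{16\pi^2\mathcal V^2}=\frac{(4+k^2)^2(15/4)^3}{512\,k^4I^2}<1.741 . \tag{36}
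$$

### C. Conformality

For $x<x_c$, Eq. (33) shows that $\mathcal K-4\pi\sqrt x\,\mathcal V$ is positive. Minimizing Eq. (29) over dilations gives

$$
F(x)^2=4\,\inf\,\mathcal C\,\big(\mathcal K-4\pi\sqrt x\,\mathcal V\big). \tag{37}
$$

At $x=0$, an atom and a diatom each have energy 2 in the trap. The minimum is then a condensate of diatoms, with $F(0)=1$. In particular, all normalized fields satisfy $4\mathcal K\mathcal C\ge1$.

Combining this with Eq. (33) gives a lower bound on $F^2$. Inserting the normalized soliton into Eq. (37) gives an upper bound:

$$
1-\sqrt{x/x_c}\;\le\;F(x)^2\;\le\;4\mathcal K_*\mathcal C_*\Big(1-\sqrt{x/x_c}\Big). \tag{38}
$$

The product $\mathcal K_*\mathcal C_*$ is finite, because the soliton decays exponentially.

The lower bound implies that $s_N=NF(x)+o(N)$ is real and positive for $x<x_c$. Sectors with fewer particles have smaller values of $x$, and those with a fixed number of particles are weakly coupled as $\epsilon\to0$. Thus all sectors up to $N$ are conformal.

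The function $F$ is exactly 1 over a finite range of $x$. Sobolev's inequality in four dimensions is $(\int|\psi|^4)^{1/2}\le(\sqrt6/8\pi)\|\nabla\psi\|^2$ [20]. Together with $\|\phi\|\le1/\sqrt2$, it gives

$$
4\pi\sqrt x\,\mathcal V\le\tfrac12\sqrt{3x}\,\|\nabla\psi\|^2 .
$$

The energy in Eq. (29) is therefore at least $2(1-\sqrt{3x})^{1/2}\|\psi\|^2+2\|\phi\|^2$. Hence $F=1$ for $x\le3/16$.

On the other hand, the diatom condensate acts on the atoms through the pairing field $4\pi\sqrt x\,\phi=4\sqrt{2x}\,e^{-r^2}$. If a small fraction $\eta$ of the particles is transferred to the atomic orbital $e^{-3r^2/4}$, the energy changes by

$$
\eta\left(\frac76-\frac{36}{25}\sqrt{2x}\right)+O(\eta^2).
$$

This is negative for $x\ge1/3$. Thus an atomic condensate appears at a value of $x$ between $3/16$ and $1/3$, well before conformality is lost. This is a trapped version of the transition between molecular and atomic superfluids [21]. The collapse at $x_c$ takes place in the atomic phase, so it is not visible in an expansion of $F$ around $x=0$.

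The pairing field also provides a check on our normalization. Measured from the chemical potential, the s-wave levels of an atom have energies $1+2n$, and $\langle n|e^{-r^2}|0\rangle=\sqrt{n+1}/2^{n+2}$. To second order in the pairing field, the lowest Bogoliubov frequency is shifted by

$$
-32x\sum_{n=0}^\infty\frac{n+1}{4^{n+2}\,(2+2n)}=-\frac{4x}{3}. \tag{39}
$$

Each diatom contributes $2\epsilon$ to $x$. For one atom and one diatom, Eq. (39) therefore gives $\Delta_3=h+2-8\epsilon/3$. This agrees with the exact three-body result from Eqs. (4) and (7).

### D. Conformality lost

According to Eq. (37), $F^2$ is an infimum of linear functions of $\sqrt x$, so it is concave in $\sqrt x$. It vanishes at $x_c$ by Eq. (38). The ratio $F^2/(1-\sqrt{x/x_c})$ is therefore nondecreasing, and Eq. (38) shows that it has a finite positive limit as $x\to x_c$. It follows that

$$
\lim_{N\to\infty}\frac{s_N^2}{N^2}=\kappa\,(x_c-x)+o(x_c-x),\qquad
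\frac1{2x_c}\le\kappa\le\frac{2\mathcal K_*\mathcal C_*}{x_c}, \tag{40}
$$

as $x$ approaches $x_c$ from below.

In terms of the rescaled coupling $\hat\gamma=\gamma/N$, the RG equation (5) near the critical point is

$$
\frac1N\,\Lambda\frac{d\hat\gamma}{d\Lambda}=\hat\gamma^2-\kappa\,(x_c-N\epsilon). \tag{41}
$$

This has the form proposed in Ref. [4]. The IR and UV fixed points are $\hat\gamma=\pm[\kappa(x_c-N\epsilon)]^{1/2}$, and they merge at $N\epsilon=x_c$. The merger can be reached by decreasing $d$ at fixed $N$ or by increasing $N$ at fixed $d$.

For $x>x_c$, the soliton has the energy $N\mathcal K_*(1-\sqrt{x/x_c})$ in the absence of the trap. This is negative and of order $N$, so the loop corrections cannot change its sign at large $N$. Shrinking the soliton lowers the energy without bound, and conformality is lost.

We have shown that for large $N$, all sectors up to $N$ are conformal if $N\epsilon\le x<x_c$, while the $N$-body sector is not conformal if $N\epsilon=x>x_c$. Together with Eqs. (35) and (36), this establishes Eq. (2).

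Equivalently, for small $\epsilon$ there is a first nonconformal sector, with

$$
N_*=\frac{x_c}{\epsilon}\,[1+o(1)] \tag{42}
$$

particles. None of its subsystems collapses. Under the same assumption about the hyperangular spectrum as in Section III.C, it has an $N_*$-body Efimov effect. The number of particles in the Efimov states can be made arbitrarily large by taking $d$ close to 4.

## V. Summary

Mohapatra and Braaten showed that the three-body coupling for identical bosons at unitarity has real fixed points for $d_2<d<4$ and that they merge at $d_2$ [5]. We have shown that this interval shrinks when more particles are included. A variational state with two terms demonstrates that four bosons collapse for $d_2<d\le3.76$. For large $N$, the fixed points of the $N$-body coupling merge at $d=4-x_c/N$ to leading order. The constant $x_c$ is the mass of the soliton in Eq. (31) divided by $16\pi^2$, and it lies between 1.54 and 1.75.

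These results affect the proposal in Ref. [5] to study the unitary Bose gas by interpolating in $d$. For small $\epsilon$, the ground state is described by a conformal theory only for fewer than about $x_c/\epsilon$ particles. A calculation of the ground state that takes the thermodynamic limit at fixed $\epsilon$ therefore requires an additional short-distance parameter, even though the three-body sector does not.

Several questions remain open. Our bound on $D_4$ comes from a simple trial function, and we have not determined how far $D_4$ lies above it. We have not calculated $D_N$ for intermediate values of $N$, or the $1/N$ correction to Eq. (2). A numerical solution of Eq. (31) would give $x_c$ precisely, and the spectrum of fluctuations around that solution would be the starting point for the correction.
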